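\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\Q{{\mathbb Q}}
\def\C{{\mathbb C}}
\def\F{{\mathbb F}}
\def\kb{\overline{k}}
\def\A{{\mathcal A}}

\begin{document}

\title{Factoring linear Mahler operators in polynomial time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
To a linear Mahler operator $L$ we attach a finite dimensional module
over a free algebra, and prove in characteristic zero that its simple
submodules are in bijection with the monic irreducible right factors of $L$.
For operators over a number field this gives deterministic polynomial time
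algorithms to test absolute irreducibility, to find all absolutely
irreducible right factors, and to factor $L$ into completely reducible
operators. No bound on the order or the degree of the factors is assumed.
The linear relations among Mahler functions, and among their values at an
algebraic point, are also computed in polynomial time.
Over a finite field we obtain a complete factorization in expected
polynomial time.
\end{abstract}

\section{Introduction}\label{sec:intro}

This paper is concerned with the factorization of linear Mahler operators
\begin{equation}\label{eq:L}
L=\ell_r(x)M^r+\cdots+\ell_1(x)M+\ell_0(x),\qquad Mf(x)=f(x^b)M,
\end{equation}
where $b\ge2$ and the $\ell_i$ are polynomials over a field $k$.
For background on Mahler equations and their solutions, see
\cite{Du,CDDM1}.

Right factors are needed to determine the Galois group of a Mahler
equation \cite{Ro} and to apply criteria for hypertranscendence \cite{DHR}.
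Roques \cite{Ro} showed how to find them for $r=2$.
Chyzak, Dreyfus, Dumas and Mezzarobba computed rational solutions in
\cite{CDDM1}, and gave two algorithms for right factors of order one in
\cite{CDDM2}.
One runs through pairs of divisors of $\ell_0$ and $\ell_r$, of which there
may be exponentially many.
The other combines Hermite--Pad\'e approximation with the solution of
nonlinear polynomial systems.
The classical passage from order one to order $s$ uses an exterior power,
of dimension $\binom rs$; see \cite{BHMZ} for recurrence operators.
To our knowledge, no polynomial time algorithm was known for Mahler
operators, even for factors of order one.

We construct a $k$-vector space $E$, equipped with linear maps
$\Phi_0,\ldots,\Phi_{b-1}$, which has the following properties when the
characteristic of $k$ does not divide $b$.

\vskip0.2cm
\noindent
$\bullet$ $\dim E\le r(d+2)$, where $d=\max_i\deg\ell_i$.

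\noindent
$\bullet$ The simple submodules of $E$ are in bijection with the monic
irreducible right factors of $L$.

\noindent
$\bullet$ Every composition series of $E$ yields a complete factorization
of $L$.

\vskip0.2cm
Factoring is thereby reduced to a question about constant matrices.
Over the algebraic closure of a number field, this solves the problem in
deterministic polynomial time for factors of all orders
(Theorem \ref{th:main}).
No such statement can hold for differential operators, whose factors may be
exponentially larger than the input \cite{JKM,BRS}.
If the factors are required to be irreducible over the number field itself,
we obtain only a polynomial time reduction to the matrix problem.
This problem cannot be avoided, since irreducibility over $\Q(x)$ in order
four already encodes the existence of a rational point on a conic.

The $\Phi_j$ are Cartier operators. Their contracting property is familiar
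from automatic and regular sequences \cite{Ch,AS,Be,Du} and from
$L$-functions in positive characteristic \cite{An}.
A similar finite dimensional space governs the representations of Cuntz
algebras associated with wavelets \cite{BEJ}.
Closest to our setting, Adamczewski and Faverjon \cite{AF2} obtained the
degree bound of Lemma \ref{lem:E} for the linear relations among Mahler
functions.
The main new point is that, after a twist by the scalar $x-1$, a simple
submodule always produces an irreducible factor.
Without the twist this is false.
We also make the decision procedure of \cite{AF2} for the transcendence of
values of Mahler functions run in polynomial time, by removing its use of
exponentially many Taylor coefficients.

Section \ref{sec:E} defines $E$ and proves the structure theorem.
Section \ref{sec:factor} translates it into the language of right factors
and bounds their degrees.
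The algorithms over number fields are given in Section \ref{sec:alg}.
Section \ref{sec:rel} treats linear relations and transcendence, and
Section \ref{sec:finite} treats finite fields.
Appendix \ref{app:basic} collects the algorithms for matrix algebras on
which we rely.

\section{\mathversion{bold}The module $E$ and stable subspaces}\label{sec:E}

Let $k$ be any field and $K=k(x)$. Let $\sigma$ be the endomorphism
$f(x)\mapsto f(x^b)$ of $K$, acting entrywise on vectors and matrices.
It preserves the rank of a matrix.
Elements of $K^r$ are columns, and $KU$ denotes the $K$-span of a subset
$U\subset K^r$.

Fix $A\in GL_r(K)$. A $K$-subspace $N\subset K^r$ is called {\em stable} if
\begin{equation}\label{eq:stable}
AN=K\sigma(N).
\end{equation}
Both sides have dimension $\dim N$, so either inclusion implies equality.
The condition is unchanged if $A$ is multiplied by a nonzero element of $K$.
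A stable subspace is {\em minimal} if it is minimal among the nonzero ones.

Since $1,x,\ldots,x^{b-1}$ is a basis of $K$ over $\sigma(K)$, the formula
\begin{equation}\label{eq:Phi}
Av=\sum_{j=0}^{b-1}x^j\sigma(\Phi_jv)
\end{equation}
defines $k$-linear maps $\Phi_j:K^r\to K^r$.
By a {\em submodule} we mean a $k$-subspace preserved by all the $\Phi_j$,
and by a {\em word} a product of the $\Phi_j$.
The invertibility of $A$ gives
\begin{equation}\label{eq:nonzero}
v\ne0\quad\Longrightarrow\quad \Phi_jv\ne0\ \text{ for some }j.
\end{equation}

\begin{lemma}\label{lem:stable}
A stable subspace is a submodule. If $U$ is a submodule, then $KU$ is stable.
\end{lemma}
\begin{proof}
Let $N$ be stable with basis $v_1,\ldots,v_s$, and let $v\in N$.
Write $Av=\sum_ig_i\sigma(v_i)$ and $g_i=\sum_jx^j\sigma(g_{ij})$.
Then $\Phi_jv=\sum_ig_{ij}v_i\in N$.
If $U$ is a submodule, (\ref{eq:Phi}) gives $AU\subset K\sigma(U)$, hence
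(\ref{eq:stable}) for $KU$.
\end{proof}

In the rest of this section $A$ has polynomial entries. We set
\begin{equation}\label{eq:E}
a=\deg A,\qquad D=\Bigl\lfloor\frac a{b-1}\Bigr\rfloor,\qquad
E=\{v\in k[x]^r\mid \deg v\le D\}.
\end{equation}

\begin{lemma}\label{lem:E}
$E$ is a submodule. Each $v\in k[x]^r$ is sent into $E$ by all sufficiently
long words. Every stable subspace $N$ is spanned by $N\cap E$.
\end{lemma}
\begin{proof}
For $v\in k[x]^r$ we have $\Phi_jv\in k[x]^r$ and
$\deg\Phi_jv\le(\deg v+a)/b$.
Since $a<(b-1)(D+1)$, this is less than $D+1$ if $\deg v\le D$, and less
than $\deg v$ if $\deg v>D$. This proves the first two assertions.

Let $U_0$ be the $k$-span of a basis of $N$ consisting of polynomial vectors,
and put $U_{n+1}=\sum_j\Phi_jU_n$.
Then $U_n\subset N$ by Lemma \ref{lem:stable}.
From $AU_n\subset K\sigma(U_{n+1})$ we get $\dim KU_{n+1}\ge\dim KU_n$.
Hence $KU_n=N$ for all $n$, and $U_n\subset E$ for large $n$.
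\end{proof}

In particular, a minimal stable subspace is spanned by a simple submodule of
$E$. The converse fails in general.

\begin{example}\label{ex:bad}
Let $k=\Q$, $b=2$ and
\[
A=\begin{pmatrix}1&1\\0&1\end{pmatrix}+x\begin{pmatrix}1&0\\1&1\end{pmatrix}.
\]
On the constant vectors, $\Phi_0$ and $\Phi_1$ act by the two displayed
matrices. Thus $k^2$ is a simple submodule spanning $K^2$.
However, $v=(1,-x)^t$ satisfies $Av=\sigma(v)$, so $Kv$ is stable.
\end{example}

We call a submodule $G$ {\em degenerate} if $0<\dim_kG<\infty$ and
$\Phi_jG=0$ for all $j\ge1$.
The line $kv$ in Example \ref{ex:bad} is degenerate.
We now show that such submodules are the only obstruction.

\begin{lemma}\label{lem:carry}
Let $F$ be a submodule. Then $k[x]F$ and $F+xF$ are submodules, and every
nonzero submodule of $k[x]F$ meets $F+xF$ nontrivially. For $f\in F$,
\begin{equation}\label{eq:carry}
\Phi_0(xf)=x\,\Phi_{b-1}f,\qquad
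\Phi_j(xf)=\Phi_{j-1}f\quad(1\le j\le b-1).
\end{equation}
\end{lemma}
\begin{proof}
Multiply (\ref{eq:Phi}) by $x^n$, where $n\ge0$. We find
\[
\Phi_j(x^nf)=x^m\Phi_if\quad\text{whenever }\ n+i=j+bm,\quad 0\le i,j\le b-1.
\]
Here $0\le m\le\lceil n/b\rceil$, so both spaces are submodules.
The case $n=1$ is (\ref{eq:carry}).
For $n\ge2$ we have $m<n$. Hence each element of $k[x]F$ is sent into $F+xF$
by all sufficiently long words.
If the element is nonzero, then by (\ref{eq:nonzero}) there are words of
every length which do not annihilate it.
\end{proof}

\begin{proposition}\label{pr:minimal}
Let $F\subset k[x]^r$ be a simple submodule of finite dimension.
Suppose that $F$ is degenerate, or that $k[x]^r$ has no degenerate submodule.
Then $KF$ is a minimal stable subspace.
\end{proposition}
\begin{proof}
Let $P\subset KF$ be stable and nonzero.
Clearing denominators shows that $P\cap k[x]F\ne0$.
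By Lemma \ref{lem:carry}, $G=P\cap(F+xF)$ is a nonzero submodule.
Suppose that $P\cap F=0$. By (\ref{eq:carry}),
\[
\Phi_jG\subset P\cap F=0\qquad(j\ge1),
\]
so $G$ is degenerate. By hypothesis, $F$ is then degenerate as well.
Thus $\Phi_{b-1}F=0$, and (\ref{eq:carry}) gives $\Phi_0G\subset P\cap F=0$.
This contradicts (\ref{eq:nonzero}).
Therefore $P\cap F\ne0$. As $F$ is simple, $F\subset P$ and $P=KF$.
\end{proof}

Degenerate submodules are excluded by the condition
\begin{equation}\label{eq:twist}
A(1)=0,\qquad b\ne0\ \text{ in }k.
\end{equation}
Its first half is achieved by replacing $A$ with $(x-1)A$.
This changes $E$ and the $\Phi_j$, but not the stable subspaces.

\begin{lemma}\label{lem:twist}
Under (\ref{eq:twist}) there is no degenerate submodule.
\end{lemma}
\begin{proof}
For $v\ne0$, let $\nu(v)$ be the least order at $x=1$ of an entry of $v$.
Since $1$ is a simple root of $x^b-1$, we have $\nu(\sigma v)=\nu(v)$.
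Let $G$ be degenerate. Vectors with distinct values of $\nu$ are linearly
independent over $k$, so we can choose $v\in G\setminus\{0\}$ with $\nu(v)$
maximal. Now $Av=\sigma(\Phi_0v)$. Thus $\Phi_0v$ is a nonzero element of $G$
with $\nu(\Phi_0v)=\nu(Av)>\nu(v)$, a contradiction.
\end{proof}

The next lemma allows us to pass to quotients.

\begin{lemma}\label{lem:quot}
Let $N$ be stable of codimension $m>0$.
There are polynomial matrices $Q$ of size $m\times r$ and $A'$ of size
$m\times m$ such that
\[
\ker Q=N,\qquad Q\,k[x]^r=k[x]^m,\qquad \det A'\ne0,\qquad Q\Phi_j=\Phi'_jQ,
\]
where the $\Phi'_j$ are attached to $A'$. If $A(1)=0$, then $A'(1)=0$.
\end{lemma}
\begin{proof}
The $k[x]$-module $k[x]^r/(N\cap k[x]^r)$ is torsion free, hence free.
This gives $Q$ together with a polynomial right inverse $Q^+$.
Put $A'=\sigma(Q)AQ^+$.
By (\ref{eq:stable}), $\sigma(Q)A$ vanishes on $N$, which contains the image
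of $1-Q^+Q$. Hence $\sigma(Q)A=A'Q$, and $A'$ has rank $m$.
Multiplying (\ref{eq:Phi}) by $\sigma(Q)$ gives $Q\Phi_j=\Phi_j'Q$.
\end{proof}

\begin{theorem}[Structure of stable subspaces]\label{th:structure}
Assume (\ref{eq:twist}).
\begin{enumerate}
\item[(i)] If $F'\subset F\subset E$ are submodules and $F/F'$ is simple,
no stable subspace lies strictly between $KF'$ and $KF$.
\item[(ii)] The map $F\mapsto KF$ is a bijection from the simple submodules
of $E$ onto the minimal stable subspaces.
\item[(iii)] Isomorphic simple submodules of $E$ span subspaces of the same
dimension.
\end{enumerate}
\end{theorem}
\begin{proof}
(i) We may assume $KF'\ne KF$. Apply Lemma \ref{lem:quot} to $N=KF'$.
Then $QF$ is a simple submodule of $k[x]^m$, and its $K$-span is minimal by
Proposition \ref{pr:minimal} and Lemma \ref{lem:twist}.
By Lemma \ref{lem:stable}, $Q$ maps the stable subspaces containing $N$
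injectively to stable subspaces for $A'$. The assertion follows.

(ii) The map is well defined by (i), and surjective by Lemma \ref{lem:E}.
Suppose that $KF_1=KF_2$ with $F_1,F_2$ simple and distinct, so that
$F_1\cap F_2=0$. The submodule $k[x]F_1\cap k[x]F_2$ is nonzero.
Applying Lemma \ref{lem:carry} twice, we see that
\[
G=(F_1+xF_1)\cap(F_2+xF_2)\ne0.
\]
By (\ref{eq:carry}), $\Phi_jG\subset F_1\cap F_2=0$ for $j\ge1$.
This contradicts Lemma \ref{lem:twist}.

(iii) The graph $F$ of an isomorphism $F_1\to F_2$ is a simple submodule for
the matrix $A\oplus A$, so $KF$ is minimal.
The kernel of the surjection $KF\to KF_i$ is a proper stable subspace of
$KF$, and is therefore zero.
\end{proof}

\section{\mathversion{bold}Right factors obtained from $E$}\label{sec:factor}

Let $K[M]$ be the ring of operators with $Mf=\sigma(f)M$.
It is a domain admitting right division with remainder, so its left ideals
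are principal.
An operator of positive order is {\em irreducible} if it is not a product of
two operators of positive order.
Take $L$ as in (\ref{eq:L}), with $\ell_r\ne0$ and $d=\max_i\deg\ell_i$.
After removing a power of $M$ on the right, we assume from now on that
$\ell_0\ne0$. The companion matrix
\[
C=\begin{pmatrix}
0&1&&\\
&\ddots&\ddots&\\
&&0&1\\
-\ell_0/\ell_r&\cdots&\cdots&-\ell_{r-1}/\ell_r
\end{pmatrix}
\]
is then invertible.
Let $A$ be a nonzero scalar multiple of $C$ with polynomial entries, and
define $a,D,E$ by (\ref{eq:E}).
Coordinates in $K^r$ are numbered from $0$ to $r-1$.

\begin{proposition}[Casorati type formula for right factors]\label{pr:factor}
There is a bijection $N\mapsto B_N$ from the stable subspaces onto the monic
right factors of $L$. The order of $B_N$ is $\dim N$, and $N\subset N'$ if and
only if $B_N$ is a right factor of $B_{N'}$.
If $v_1,\ldots,v_s$ is a basis of $N$ and $0<s<r$, then
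\begin{equation}\label{eq:cas}
B_N=\frac1{\det(v_{i,j})_{1\le i\le s,\,0\le j<s}}\,
\det\begin{pmatrix}
v_{1,0}&v_{1,1}&\cdots&v_{1,s}\\
\vdots&\vdots&&\vdots\\
v_{s,0}&v_{s,1}&\cdots&v_{s,s}\\
1&M&\cdots&M^s
\end{pmatrix},
\end{equation}
where the powers of $M$ are written on the right.
\end{proposition}
\begin{proof}
Identify $K[M]/K[M]L$ with the row vectors, using the basis
$1,M,\ldots,M^{r-1}$. Then $M$ acts by $c\mapsto\sigma(c)C$.
The $K[M]$-submodules are the spaces $P=K[M]B/K[M]L$, where $B$ is a monic
right factor of $L$. If $B$ has order $s$, then $P$ has the basis
\begin{equation}\label{eq:basis}
B,\ MB,\ \ldots,\ M^{r-s-1}B.
\end{equation}
For any $K$-subspace $P$ of rows with annihilator $N$, the annihilator of
$\sigma(P)$ is $K\sigma(N)$. Thus $\sigma(P)C\subset P$ is equivalent to
$CN\subset K\sigma(N)$, and we obtain the bijection.
By (\ref{eq:basis}), $P$ has no nonzero element of order less than $s$.
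Hence the denominator in (\ref{eq:cas}) is nonzero, and the formula is
Cramer's rule for the coefficients of $B$.
\end{proof}

For a monic operator $B$, let $\deg B$ be the largest degree of a coefficient
after multiplication by the least common denominator.
Applying $\sigma$ to the coefficients multiplies this degree by $b$.
Right division by $B$ involves $\sigma^j(B)$ for large $j$, and so might
produce exponentially large degrees. For factors of $L$ this does not happen.

\begin{lemma}\label{lem:degree}
If $B$ is a monic right factor of $L$ of order $s$, where $0<s<r$, then
\[
b^{\,r-s-1}\deg B\le sD.
\]
In particular, $\deg\sigma^j(B)\le2sa$ for $0\le j\le r-s$.
\end{lemma}
\begin{proof}
Write $B=B_N$ and choose a basis of $N$ in $E$.
Since $\ell_0\ne0$, the coefficient of $M^0$ in $B$ is nonzero.
By (\ref{eq:basis}), the elements of $P$ involving only
$M^{r-s-1},\ldots,M^{r-1}$ are therefore the $K$-multiples of $M^{r-s-1}B$.
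They are also the solutions of $s$ linear equations in $s+1$ unknowns, with
coefficients of degree at most $D$.
Thus the coefficients of $\sigma^{r-s-1}(B)$ are proportional to minors of
degree at most $sD$. Finally, $bD\le2a$.
\end{proof}

\begin{example}
Let $k=\Q$, $b=2$ and $L=M^2-(2+x^2)M+(1+x)$. Take $A=(x-1)C$, so that
$\dim E=8$. The vector $v=(x-1,\,x^2-1)^t$ satisfies $Av=(x-1)\sigma(v)$,
that is, $\Phi_0v=-v$ and $\Phi_1v=v$.
For the simple submodule $kv$, formula (\ref{eq:cas}) gives the right factor
in $L=(M-1)\bigl(M-(1+x)\bigr)$.
\end{example}

\section{Solution of the factorization problem}\label{sec:alg}

Let $k$ be a number field with algebraic closure $\kb$.
The input consists of $k$, given by the minimal polynomial of a generator,
the integer $b$ in binary, and the dense lists of coefficients of the $\ell_i$.
Running time is counted in bit operations. We take
\[
A=(x-1)\,\ell_r\,C.
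\]
Then (\ref{eq:twist}) holds, $a\le d+1$, and $\dim E\le r(d+2)$.
The map $\Phi_j$ vanishes on $E$ for $j>D+a$.
In the monomial basis, the entries of the other $\Phi_j$ are zero or
coefficients of entries of $A$.
Thus the module $E$ can be written down in polynomial time.
Its formation commutes with extension of $k$.

\begin{lemma}\label{lem:chain}
Given submodules $0=F_0\subset\cdots\subset F_t=E$, one can compute in
polynomial time the monic operators $L_i$ with $B_{KF_i}=L_iB_{KF_{i-1}}$.
They satisfy $L=\ell_rL_t\cdots L_1$.
The monic right factors of $L_i$ correspond, preserving the ordering, to the
stable subspaces between $KF_{i-1}$ and $KF_i$.
\end{lemma}
\begin{proof}
Compute each $B_i=B_{KF_i}$ by (\ref{eq:cas}), with $B_0=1$ and
$B_t=\ell_r^{-1}L$. Let $s_i$ be its order.
The coefficients of $L_i$ solve a triangular linear system over $K$, formed
from $B_i$ and the $\sigma^j(B_{i-1})$ with $j\le s_i-s_{i-1}$.
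This system has polynomial size by Lemma \ref{lem:degree}.
Since $K[M]$ is a domain, $B$ is a right factor of $L_i$ if and only if
$BB_{i-1}$ is a right factor of $B_i$.
The last assertion follows from Proposition \ref{pr:factor}.
\end{proof}

Factors $L_i=1$ will be discarded.
A monic operator is {\em completely reducible} if it is the least common left
multiple of its irreducible right factors.

\begin{theorem}[Factorization in polynomial time]\label{th:main}
The following can be computed in deterministic polynomial time.
\begin{enumerate}
\item[(i)] A factorization $L=\ell_rL_t\cdots L_1$ over $k(x)$ in which every
$L_i$ is completely reducible over $\kb(x)$.
\item[(ii)] All monic irreducible right factors of $L$ over $\kb(x)$, in the
following form. The output is a list of finite extensions $k_i/k$, nonzero
subspaces $H_i\subset E\otimes_kk_i$, and integers $s_i$.
For each $k$-embedding $k_i\to\kb$, the points of the projective space
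${\mathbb P}(H_i\otimes_{k_i}\kb)$ parametrize distinct irreducible right
factors of order $s_i$, and every monic irreducible right factor occurs.
The factor attached to a given point is computable in polynomial time.
\end{enumerate}
In particular, irreducibility over $\kb(x)$ is decidable in polynomial time.
\end{theorem}
\begin{proof}
Let $\A\subset{\rm End}_k(E)$ be the unital algebra generated by the $\Phi_j$,
and let $J$ be its radical. Both are computed as in Appendix \ref{app:basic}.

(i) Apply Lemma \ref{lem:chain} to the chain formed by the submodules $J^nE$.
They have bases obtained by applying at most $\dim E$ basis elements of $J$ to
basis vectors of $E$, so the chain is computable in polynomial time.
Each quotient $F_i/F_{i-1}$ is semisimple, and remains so over $\kb$.
Work over $\kb$. By Theorem \ref{th:structure} (i), the span of $F_i$ is
generated over the span of $F_{i-1}$ by stable subspaces which are minimal
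over the latter. By the last assertion of Lemma \ref{lem:chain}, $L_i$ is
completely reducible.

(ii) Lemma \ref{lem:simple} produces pairs $(k_i,H_i)$ parametrizing the simple
submodules of $E\otimes\kb$. By Theorem \ref{th:structure} (ii) and
Proposition \ref{pr:factor}, these submodules are in bijection with the monic
irreducible right factors.
Given a vector $v$, compute the submodule it generates and apply
(\ref{eq:cas}) to its span; if the span is the whole space, the factor is
$\ell_r^{-1}L$.
The order does not depend on $v$, by Theorem \ref{th:structure} (iii), nor on
the embedding, by conjugation. Thus $s_i$ is found from any nonzero vector of
$H_i$. The operator $L$ is irreducible if and only if $s_1=r$.
\end{proof}

\begin{remark}
For $r\ge2$, the spaces with $s_i=1$ give all solutions $u\in\kb(x)$ of the
Riccati equation
\[
\sum_{i=0}^r\ell_i\,u\,\sigma(u)\cdots\sigma^{i-1}(u)=0
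\]
studied in \cite{Ro,CDDM2}. Each is the ratio of coordinate $1$ to
coordinate $0$ of a vector in such a space.
Factors over $\kb(x^{1/n})$ are obtained by first substituting $x^n$ for $x$,
at a cost polynomial in $n$.
\end{remark}

\begin{remark}
Part (ii) can be applied to each $L_i$ in part (i), and so gives all the
irreducible constituents of $L$.
One cannot in general write a complete factorization over $\kb(x)$ in a single
number field of polynomial degree. For constant $\ell_i$ this would require a
splitting field of $\sum_i\ell_iX^i$.
\end{remark}

We turn to factors which are irreducible over $k(x)$.

\begin{theorem}\label{th:rational}
From any composition series of $E$ over $k$, one can compute in deterministic
polynomial time a factorization of $L$ into irreducible operators over $k(x)$.
\end{theorem}
\begin{proof}
Combine Lemma \ref{lem:chain} with Theorem \ref{th:structure} (i).
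\end{proof}

We do not know how to find a composition series over $\Q$ in polynomial time.
For systems, however, this task is a special case of finding a maximal chain
of stable subspaces.
Indeed, let $C_1,\ldots,C_m$ be constant matrices, let $b\ge m+2$, and take
\begin{equation}\label{eq:converse}
A=1+xC_1+\cdots+x^mC_m.
\end{equation}
Then $D=0$. By Lemmas \ref{lem:stable} and \ref{lem:E}, the stable subspaces
are exactly the spans of the common invariant subspaces of the $C_j$.
The arithmetic difficulty is present for scalar operators as well.

\begin{proposition}\label{pr:conic}
Fix $b\ge4$. Deciding whether $uX^2+wY^2=Z^2$ has a nonzero rational solution,
for nonzero integers $u,w$, reduces in polynomial time to deciding whether a
Mahler operator of order four is irreducible over $\Q(x)$.
\end{proposition}
\begin{proof}
In (\ref{eq:converse}), let $C_1,C_2$ be the left multiplications by the two
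standard generators of the quaternion algebra $(u,w)_\Q$.
A nonzero proper stable subspace exists if and only if this algebra has a
nonzero proper left ideal, that is, if and only if the conic has a rational
point.
As in Proposition \ref{pr:factor}, the stable subspaces are the annihilators
of the $K[M]$-submodules of rows for the action $Mc=\sigma(c)A$.
Let $c=(1,0,0,0)$. If $c,Mc,M^2c,M^3c$ are dependent over $K$, then $c$
generates a proper submodule and the conic has a point.
Otherwise the module of rows is $K[M]/K[M]L$, where $L$ is the relation among
$c,\ldots,M^4c$. The conic then has a point if and only if $L$ is reducible.
\end{proof}

See \cite{R1} for the relation of this problem to quadratic residuosity.

\section{Linear relations and transcendence}\label{sec:rel}

Let $k$ be a number field, and let $y\in k[[x]]^r$ satisfy
\begin{equation}\label{eq:sys}
x^ep(x)\,y(x)=S(x)\,y(x^b),
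\end{equation}
where $e\ge0$, $p\in k[x]$, $p(0)=1$, and $S$ is a polynomial matrix with
$\det S\ne0$.
The input consists of $k$, $b$, the dense representations of $x^ep$ and $S$,
and the expansion of $y$ modulo $x^{e+1}$.

\begin{theorem}\label{th:relations}
A basis of $N=\{v\in K^r\mid v^ty=0\}$ can be computed in deterministic
polynomial time.
\end{theorem}
\begin{proof}
Following \cite{Du}, put $z=y\prod_{n\ge0}\sigma^n(p)$. Then
$z=x^{-e}S\sigma(z)$.
Define the $\Phi_j$ by (\ref{eq:Phi}) with $A=x^{-e}S^t$, and set
$s(v)=v^tz\in k((x))$. We have
\begin{equation}\label{eq:s}
s(v)=(Av)^t\sigma(z)=\sum_{j=0}^{b-1}x^j\sigma\bigl(s(\Phi_jv)\bigr).
\end{equation}
Hence $N=\ker s$ is a submodule. It is therefore stable for $A$, and also for
$S^t$. By Lemma \ref{lem:E} it is spanned by polynomial vectors of degree at
most $D=\lfloor\deg S/(b-1)\rfloor$.

Let $E'$ be the space of vectors of Laurent polynomials with exponents in
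$[-e,D]$. For $v\in E'$, the exponents $n$ occurring in $Av$ lie in
$[-2e,D+\deg S]$, so that $\lfloor n/b\rfloor\in[-e,D]$.
Thus $E'$ is a submodule. The subspace
\[
H=\{v\in E'\mid s(v)\in xk[[x]]\}
\]
is determined by $z$ modulo $x^{e+1}$.
Let $F$ be the largest submodule contained in $H$. It is computable by
Lemma \ref{lem:closure}, and it contains $N\cap E'$.

Suppose that $s(F)\ne0$, and choose $v\in F$ for which $s(v)$ has the least
valuation $n$. Then $n\ge1$. Let $j$ be the remainder of $n$ modulo $b$.
By (\ref{eq:s}), $s(\Phi_jv)$ has valuation $\lfloor n/b\rfloor<n$,
a contradiction. Thus $F=N\cap E'$, and $N=KF$.
\end{proof}

To pass from functions to their values, let $k\subset\C$ and suppose that $y$
converges near $0$. By (\ref{eq:sys}) it is meromorphic in the unit disc.
We use two known results.

The first is the lifting theorem of Philippon \cite{Ph}, in the homogeneous
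form of \cite{AF1}.
Let $\beta$ be algebraic with $0<|\beta|<1$, and suppose that $\beta$ is
{\em regular}: no $\beta^{b^n}$ with $n\ge0$ is a pole of $x^{-e}S/p$ or of
its inverse.
Then every $\lambda\in\overline\Q^{\,r}$ with $\lambda^ty(\beta)=0$ has the
form $v(\beta)$, where $v\in\overline\Q[x]^r$ and $v^ty=0$.

The second is a consequence of Dobrowolski's bound \cite{Do}.
If $\alpha\ne0$ is algebraic of degree $n$ and is not a root of unity, its
logarithmic Weil height satisfies $h(\alpha)\ge c/n^2$ for an absolute
constant $c>0$.

\begin{theorem}\label{th:values}
Let $\alpha\in k$, with $0<|\alpha|<1$, be given as part of the input, and
suppose that $y$ is holomorphic at $\alpha$.
A basis of the $\overline\Q$-linear relations among the entries of $y(\alpha)$
can be computed deterministically in time polynomial in $b$ and the input size.
In particular, one can decide within this time whether a given entry of
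$y(\alpha)$ is transcendental.
\end{theorem}
\begin{proof}
The roots of $p\det S$ have height bounded by a polynomial in the input size.
If $\alpha^{b^n}$ is such a root, then $b^n=h(\alpha^{b^n})/h(\alpha)$ is
polynomially bounded as well. By testing these values of $n$, we find $l$ such
that $\beta=\alpha^{b^l}$ is regular and $b^l$ is polynomially bounded.
Iterating (\ref{eq:sys}) gives
\begin{equation}\label{eq:iter}
y(x)=G(x)\,y(x^{b^l}),
\end{equation}
where the rational matrix $G$ has polynomial size.

Let $m\ge0$ be the order of the pole of $G$ at $\alpha$, and let
$\theta=x\,d/dx$. Since $\theta\sigma=b\,\sigma\theta$, the column $\hat y$
formed by $y,\theta y,\ldots,\theta^my$ satisfies a system of the form
(\ref{eq:sys}), with the same $e$ and with $p^{m+1}$ in place of $p$.
Its rational matrix is block triangular, with diagonal blocks $b^jx^{-e}S/p$.
So $\beta$ is regular for this system too, and $\hat y$ is holomorphic at
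$\beta$.
Expanding (\ref{eq:iter}) at $\alpha$, we compute a matrix $\Gamma$ over $k$
with $y(\alpha)=\Gamma\hat y(\beta)$.

Theorem \ref{th:relations} gives the space $\hat N$ of relations of $\hat y$.
Apply Gauss--Jordan elimination to a basis, choosing at each step a pivot of
least order at $\beta$. We obtain a basis which is regular at $\beta$ and
contains an identity submatrix. Its values at $\beta$ span the space $W$ of
values of the polynomial vectors in $\hat N$.
Since $\hat y$ has coefficients in $k$, its relations over $\overline\Q[x]$
are spanned by those over $k[x]$. The lifting theorem now gives
\[
\lambda^ty(\alpha)=0\quad\Longleftrightarrow\quad
\Gamma^t\lambda\in W\otimes_k\overline\Q,
\]
which is a linear system over $k$.
For the last assertion, adjoin the constant function $1$ to $y$.
\end{proof}

\section{Finite field case}\label{sec:finite}

Let $k=\F_q$. We allow the characteristic to divide $b$, in which case
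(\ref{eq:twist}) is not available.
We deal with degenerate submodules by choosing them first.

\begin{theorem}\label{th:finite}
A factorization of $L$ into irreducible operators over $\F_q(x)$ can be
computed by a Las Vegas algorithm in expected time polynomial in $r$, $d$,
$\log b$ and $\log q$.
\end{theorem}
\begin{proof}
Take $A=\ell_rC$. We build a maximal chain of stable subspaces, starting from
$0$. Let $N\ne K^r$ be the last one found, and put $\bar E=E/(E\cap N)$.
By Lemma \ref{lem:closure}, compute the largest submodule $G_0$ of $\bar E$ on
which all $\Phi_j$ with $j\ge1$ vanish.
Find a simple submodule of $G_0$ if $G_0\ne0$, and of $\bar E$ otherwise,
using (A3) of Appendix \ref{app:basic}. Let $F\subset E$ be its preimage.
Then $KF$ strictly contains $N$.

We claim that no stable subspace lies strictly between them.
Take $Q$ as in Lemma \ref{lem:quot}, so that $\bar E\simeq QE$.
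If $G_0\ne0$, then $QF$ is degenerate.
Suppose that $G_0=0$, and let $G\subset k[x]^m$ be degenerate.
By (\ref{eq:nonzero}), $\Phi'_0$ is bijective on $G$.
Lifting a basis of $G$ to $k[x]^r$ and using Lemma \ref{lem:E}, we get
$G=(\Phi'_0)^nG\subset QE$ for large $n$. This contradicts $G_0=0$.
In both cases Proposition \ref{pr:minimal} applies to $QF$, and proves the
claim.

After at most $r$ steps we reach $K^r$. Each member of the chain is spanned by
its intersection with $E$, so the factors are computed as in
Lemma \ref{lem:chain}.
\end{proof}

\begin{remark}
For $b=q$ we have $\sigma(f)=f^q$, and $K[M]$ is the ring of $\F_q$-linear
polynomials $\sum_i\ell_i(x)Y^{q^i}$ under composition.
Theorem \ref{th:finite} decomposes such a polynomial into indecomposable
$\F_q$-linear ones, in expected time polynomial in $d$ and in the logarithm of
its degree in $Y$. The case of coefficients in a finite field is treated in
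\cite{Gi}.
\end{remark}

\appendix
\section{Basic algorithms}\label{app:basic}

Over a number field or a finite field $k$, linear algebra over $k$ and $k(x)$
takes polynomial time. So does the factorization of polynomials over number
fields \cite{Le}, and hence the construction of the field generated by one
root. We also use the following results on algebras given by structure
constants.

\begin{enumerate}
\item[(A1)] For a finite dimensional algebra over a number field, the radical
and the simple components of the quotient by the radical can be computed in
deterministic polynomial time \cite{FR}.
\item[(A2)] In a finite dimensional simple $\Q$-algebra of dimension $n^2$
over its centre $Z$, one can find in deterministic polynomial time an element
whose minimal polynomial over $Z$ is squarefree of degree $n$ \cite{R3}.
\item[(A3)] For matrices over a finite field, a Las Vegas polynomial time
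algorithm finds a nonzero proper common invariant subspace, or shows that
none exists \cite{R2}. By iteration it finds a simple submodule.
\end{enumerate}

The first lemma is the usual reduction procedure for weighted automata, which
goes back to \cite{Sc}.

\begin{lemma}\label{lem:closure}
Given matrices acting on $k^n$ and a subspace $H$, one can compute in
polynomial time the submodule generated by $H$, the largest submodule
contained in $H$, and the unital algebra generated by the matrices.
\end{lemma}
\begin{proof}
Start with a basis of $H$. Repeatedly apply the matrices to the vectors
already listed, and append any result outside their span.
Every listed vector is the image of an initial vector under a word of length
at most $n$, and thus has polynomial size.
For the second task, apply this to the annihilator of $H$ and the transposed
matrices. For the third, apply it to the identity matrix.
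\end{proof}

\begin{lemma}\label{lem:simple}
Let $k$ be a number field and $\A\subset{\rm End}_k(E)$ a unital algebra,
where $0<\dim E<\infty$. One can compute in deterministic polynomial time
finite extensions $k_i/k$ and nonzero subspaces $H_i\subset E\otimes_kk_i$
with the following properties.
For each $k$-embedding $k_i\to\kb$, distinct lines in $H_i\otimes_{k_i}\kb$
generate distinct, mutually isomorphic simple submodules of $E\otimes\kb$.
Every simple submodule of $E\otimes\kb$ arises in this way.
\end{lemma}
\begin{proof}
By (A1), compute the radical $J$ and the simple components $\A_i$ of $\A/J$.
Let $\Sigma\subset E$ be the subspace annihilated by $J$.
Every simple submodule of $E\otimes\kb$ lies in $\Sigma\otimes\kb$.
Let $Z_i$ be the centre of $\A_i$. Choose $g_i\in\A_i$ as in (A2), with
minimal polynomial $\mu_i$, and put $k_i=Z_i(\lambda_i)$ for a root
$\lambda_i$ of $\mu_i$.
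The algebra $\A_i\otimes_{Z_i}k_i$ is the direct factor of $\A_i\otimes_kk_i$
annihilated by all $z\otimes1-1\otimes z$ with $z\in Z_i$.
In this factor, let $\varepsilon_i$ be the value at $g_i$ of the polynomial
\[
\frac{\mu_i(X)}{(X-\lambda_i)\,\mu_i'(\lambda_i)}.
\]
Set $H_i=\varepsilon_i(\Sigma\otimes_kk_i)$, and omit the indices with $H_i=0$.

Each $k$-embedding $k_i\to\kb$ turns $\A_i\otimes_{Z_i}k_i$ into a simple
factor ${\rm End}(U)$ of $(\A/J)\otimes\kb$, and $\varepsilon_i$ into an
idempotent of rank one. All simple factors occur in this way.
The corresponding isotypic part of $\Sigma\otimes\kb$ has the form
$U\otimes W$, and its simple submodules are the spaces $U\otimes w$ with
$w\ne0$. These are generated by the lines of
$\varepsilon_i(U\otimes W)\simeq W$, as required.
\end{proof}

\begin{thebibliography}{CDDM2}

\bibitem[AF1]{AF1} B. Adamczewski and C. Faverjon,
\textit{M\'ethode de Mahler: relations lin\'eaires, transcendance et
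applications aux nombres automatiques},
Proc. London Math. Soc. {\bf 115} (2017) 55--90.

\bibitem[AF2]{AF2} B. Adamczewski and C. Faverjon,
\textit{M\'ethode de Mahler, transcendance et relations lin\'eaires: aspects
effectifs}, J. Th\'eor. Nombres Bordeaux {\bf 30} (2018) 557--573.

\bibitem[AS]{AS} J.-P. Allouche and J. Shallit,
\textit{The ring of $k$-regular sequences},
Theoret. Comput. Sci. {\bf 98} (1992) 163--197.

\bibitem[An]{An} G. W. Anderson,
\textit{An elementary approach to $L$-functions mod $p$},
J. Number Theory {\bf 80} (2000) 291--303.

\bibitem[BHMZ]{BHMZ} M. Barkatou, M. van Hoeij, J. Middeke and Y. Zhou,
\textit{Hypergeometric solutions of linear difference systems},
arXiv:2401.08470.

\bibitem[Be]{Be} P.-G. Becker,
\textit{$k$-regular power series and Mahler-type functional equations},
J. Number Theory {\bf 49} (1994) 269--286.

\bibitem[BRS]{BRS} A. Bostan, T. Rivoal and B. Salvy,
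\textit{Explicit degree bounds for right factors of linear differential
operators}, arXiv:1906.05529.

\bibitem[BEJ]{BEJ} O. Bratteli, D. E. Evans and P. E. T. Jorgensen,
\textit{Compactly supported wavelets and representations of the Cuntz
relations}, Appl. Comput. Harmon. Anal. {\bf 8} (2000) 166--196.

\bibitem[Ch]{Ch} G. Christol,
\textit{Ensembles presque p\'eriodiques $k$-reconnaissables},
Theoret. Comput. Sci. {\bf 9} (1979) 141--145.

\bibitem[CDDM1]{CDDM1} F. Chyzak, T. Dreyfus, P. Dumas and M. Mezzarobba,
\textit{Computing solutions of linear Mahler equations},
Math. Comp. {\bf 87} (2018) 2977--3021.

\bibitem[CDDM2]{CDDM2} F. Chyzak, T. Dreyfus, P. Dumas and M. Mezzarobba,
\textit{First-order factors of linear Mahler operators},
J. Symbolic Comput. (2025).

\bibitem[Do]{Do} E. Dobrowolski,
\textit{On a question of Lehmer and the number of irreducible factors of a
polynomial}, Acta Arith. {\bf 34} (1979) 391--401.

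\bibitem[DHR]{DHR} T. Dreyfus, C. Hardouin and J. Roques,
\textit{Hypertranscendence of solutions of Mahler equations},
J. Eur. Math. Soc. {\bf 20} (2018) 2209--2238.

\bibitem[Du]{Du} P. Dumas,
\textit{R\'ecurrences mahl\'eriennes, suites automatiques, \'etudes
asymptotiques}, Thesis, Universit\'e Bordeaux I (1993).

\bibitem[FR]{FR} K. Friedl and L. R\'onyai,
\textit{Polynomial time solutions of some problems in computational algebra},
Proc. 17th ACM Symposium on Theory of Computing (1985) 153--162.

\bibitem[Gi]{Gi} M. Giesbrecht,
\textit{Factoring in skew-polynomial rings over finite fields},
J. Symbolic Comput. {\bf 26} (1998) 463--486.

\bibitem[JKM]{JKM} F. Johansson, M. Kauers and M. Mezzarobba,
\textit{Finding hyperexponential solutions of linear ODEs by numerical
evaluation}, arXiv:1301.2486.

\bibitem[Le]{Le} A. K. Lenstra,
\textit{Factoring polynomials over algebraic number fields},
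Lecture Notes in Comput. Sci. {\bf 162} (1983) 245--254.

\bibitem[Ph]{Ph} P. Philippon,
\textit{Groupes de Galois et nombres automatiques},
J. London Math. Soc. {\bf 92} (2015) 596--614.

\bibitem[R1]{R1} L. R\'onyai,
\textit{Zero divisors in quaternion algebras},
J. Algorithms {\bf 9} (1988) 494--506.

\bibitem[R2]{R2} L. R\'onyai,
\textit{Computing the structure of finite algebras},
J. Symbolic Comput. {\bf 9} (1990) 355--373.

\bibitem[R3]{R3} L. R\'onyai,
\textit{A deterministic method for computing splitting elements in simple
algebras over $\Q$}, J. Algorithms {\bf 16} (1994) 24--32.

\bibitem[Ro]{Ro} J. Roques,
\textit{On the algebraic relations between Mahler functions},
Trans. Amer. Math. Soc. {\bf 370} (2018) 321--355.

\bibitem[Sc]{Sc} M. P. Sch\"utzenberger,
\textit{On the definition of a family of automata},
Information and Control {\bf 4} (1961) 245--270.

\end{thebibliography}
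\end{document}
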